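\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Components of the fusion square of $V(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\ft$, simple roots $\alpha_i$, fundamental weights $\omega_i$, highest root $\theta$, root lattice $Q$ and Weyl group $W$. Put $\rho=\sum_i\omega_i$. We identify $\ft$ with $\ft^*$ by the invariant form for which $(\theta,\theta)=2$, and we write $h=1+(\rho,\theta)$ for the dual Coxeter number. The irreducible module of highest weight $\lambda$ is $V(\lambda)$, and its dual is $V(\lambda^*)$. We write $\lambda\le\mu$ if $\mu-\lambda$ is a sum of simple roots.

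Kostant asked whether every $V(\lambda)$ with $\lambda\le 2\rho$ occurs in $V(\rho)\otimes V(\rho)$. Berenstein and Zelevinsky [BZ] proved this for $sl_n$. Chiriv\`\i, Kumar and Maffei [CKM] proved it for every $\g$ up to a saturation factor, and report a computer verification in the exceptional types. Their theorem and the saturation theorem for even spin groups [O] together settle type $D$. Up to saturation, the result was extended to affine Lie algebras by Jeralds and Kumar [JK], and to $V(m\rho)\otimes V(n\rho)$ by Biswal and Jeralds [BJ].

We ask whether all these components survive in the fusion product. For an integer $k\geq1$, let $D_k$ be the set of dominant integral weights $\lambda$ with $(\lambda,\theta)\le k$. For $\lambda_1,\dots,\lambda_s\in D_k$, let $N_k(\lambda_1,\dots,\lambda_s)$ be the dimension of the corresponding space of conformal blocks of level $k$ on $\PP^1$. The fusion product is
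$$V(\mu)\otimes_kV(\nu)=\bigoplus_{\lambda\in D_k}V(\lambda)^{\oplus N_k(\mu,\nu,\lambda^*)}.$$
It is a direct summand of $V(\mu)\otimes V(\nu)$, and the two agree for large $k$. So the following question contains Kostant's.

\begin{question}\label{q}
Let $k\ge h$ and $\lambda\in D_k$. Is $V(\lambda)$ a component of $V(\rho)\otimes_kV(\rho)$ whenever $\lambda\le2\rho$?
\end{question}

\begin{definition}{\em
An integer $d\ge1$ is a {\it fusion saturation factor} for $\g$ if the following holds for all $k$ and all $\lambda,\mu,\nu\in D_k$ with $\lambda+\mu+\nu\in Q$: if $N_{lk}(l\lambda,l\mu,l\nu)\ne0$ for some $l\geq 1$, then $N_{dk}(d\lambda,d\mu,d\nu)\ne0$.}
\end{definition}

Such factors exist for every $\g$, as we recall in Section 2. Belkale [B] proved that $d=1$ is one for $sl_n$.

\begin{theorem}\label{main}
Let $d$ be a fusion saturation factor for $\g$.

{\rm (a)} Let $k\ge h$ and $\lambda\in D_k\cap Q$. Then $V(d\lambda)\subset V(d\rho)\otimes_{dk}V(d\rho)$ if and only if $\lambda\le2\rho$.

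{\rm (b)} For $k=h$, this inclusion holds for every $\lambda\in D_h\cap Q$.

{\rm (c)} Let $a\ge b\ge1$ be integers, let $k\ge ah$, and let $\lambda\in D_k\cap((a+b)\rho+Q)$. Then $V(d\lambda)\subset V(da\rho)\otimes_{dk}V(db\rho)$ if and only if $\lambda-a\rho$ is a weight of $V(b\rho)$.

In particular, Question {\rm(\ref{q})} has an affirmative answer for $sl_n$. At level $n$, the fusion square of $V(\rho)$ contains every simple object on which the center of $SL_n$ acts trivially.
\end{theorem}

For large $k$, parts (a) and (c) recover the saturated statements of [CKM] and [BJ]. Theorem (\ref{main}) follows from a result on products of any number of conjugacy classes. Let $K$ be the simply connected compact group with complexified Lie algebra $\g$. Its conjugacy classes $C(\mu)\ni\exp(2\pi i\mu)$ are indexed by the points $\mu$ of the alcove
$$\cA=\{\mu\in\ft_{\mathbb R}:(\mu,\alpha_i)\ge0\text{ for all }i,\ (\mu,\theta)\le1\}.$$
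Set $\cC_s=\{(\mu_1,\dots,\mu_s)\in\cA^s:1\in C(\mu_1)\cdots C(\mu_s)\}$. Let $\|\cdot\|$ be the norm on $\ft_{\mathbb R}$ whose unit ball is the convex hull of $W\rho$. Thus
\begin{equation}\label{norm}
\|y\|=\max_{w\in W,\ 1\le i\le r}\frac{(y,w\omega_i)}{(\rho,\omega_i)}.
\end{equation}

\begin{theorem}\label{ball}
Let $s\ge3$, $0<t\le1/h$ and $\mu_1,\dots,\mu_s\in\cA$. If
$$\|\mu_1-t\rho\|+\dots+\|\mu_s-t\rho\|\le(s-2)\,t,$$
then $(\mu_1,\dots,\mu_s)\in\cC_s$.
\end{theorem}

The strategy is that of [CKM]. We replace the additive eigenvalue inequalities by the multiplicative ones of Teleman and Woodward [TW], and we use the quantum form of the non-negativity inequality of Belkale and Kumar [BK].

These results fall short of the main open problems. We do not remove the factor $d$ outside type $A$, and we make no progress on the Kapovich--Millson saturation conjecture for $E_7$ and $E_8$. For every $\g$ we do obtain an exact formula for the multiplicities at level $h$, in Proposition (\ref{verlinde}), but we cannot prove from it that they are positive.

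\section{Proof of Theorems (\ref{main}) and (\ref{ball})}

Let $G$ be the complexification of $K$, with Borel subgroup $B$ and maximal torus $T$. For a standard maximal parabolic subgroup $P$, let $\alpha_P$ be the simple root outside its Levi subgroup, $\omega_P$ the corresponding fundamental weight, and $x_P$ the corresponding fundamental coweight. Under our identification, $x_P$ is a positive multiple of $\omega_P$. Let $W^P$ be the set of shortest representatives of $W/W_P$. For $u\in W^P$, let $\sigma_u$ be the class of the closure of the cell $\Lambda_u=BuP/P$. We write $\langle\sigma_{u_1},\dots,\sigma_{u_s}\rangle_e$ for the Gromov--Witten invariant that counts maps $\PP^1\to G/P$ of degree $e$ sending $s$ fixed points $z_1,\dots,z_s$ into general translates of the $\Lambda_{u_i}$.

We use the following two results of [TW]; see also [BK].

\smallskip
(I) A point $(\mu_1,\dots,\mu_s)\in\cA^s$ lies in $\cC_s$ if and only if
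\begin{equation}\label{tw}
\sum_{i=1}^s(\mu_i,u_i\omega_P)\le e
\end{equation}
for all maximal $P$, all $e\ge0$ and all $u_i\in W^P$ with $\langle\sigma_{u_1},\dots,\sigma_{u_s}\rangle_e=1$.

\smallskip
(II) For $\lambda_i\in D_k$, the point $(\lambda_1/k,\dots,\lambda_s/k)$ lies in $\cC_s$ if and only if $N_{lk}(l\lambda_1,\dots,l\lambda_s)\ne0$ for some $l\ge1$.

\smallskip
These facts also show that fusion saturation factors exist. Conformal blocks are sections of line bundles on the smooth connected stack of parabolic $G$-bundles [LS]. So the tuples $(\lambda,\mu,\nu,k)$ with $N_k(\lambda,\mu,\nu)\neq0$ form a semigroup. By (I) and (II), the cone it spans is spanned by finitely many of its elements. Every lattice point of this cone is a non-negative combination of a linearly independent subset of these elements, and the denominators that occur are bounded.

The next lemma is the non-negativity inequality of [BK], written in the form we need. We include a proof.

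\begin{lemma}\label{bk}
If $\langle\sigma_{u_1},\dots,\sigma_{u_s}\rangle_e\ne0$, then
\begin{equation}\label{key}
(s-2)(\rho,\omega_P)+\sum_{i=1}^s(\rho,u_i\omega_P)\le he.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the tangent bundle of $G/P$. Choose general translates $X_i$ of $\Lambda_{u_i}$ and a map $f:\PP^1\to G/P$ of degree $e$ with $f(z_i)\in X_i$. The space of maps is smooth, with tangent space $H^0(\PP^1,f^*\mathcal T)$ at $f$. By Kleiman's transversality theorem, the evaluation map
\begin{equation}\label{ev}
H^0(\PP^1,f^*\mathcal T)\longrightarrow\bigoplus_{i=1}^s\mathcal T_{f(z_i)}/T_{f(z_i)}X_i
\end{equation}
is surjective.

For $j\ge1$, put $R_j=\{\alpha>0:\alpha(x_P)\ge j\}$. The root spaces $\g_{-\alpha}$ with $0<\alpha(x_P)<j$ span a $P$-submodule of $\g/\mathfrak p$. The quotient defines a homogeneous quotient bundle $\mathcal Q_j$ of $\mathcal T$, whose fiber at the base point has the weights $-R_j$. The bundle $f^*\mathcal Q_j$ is globally generated, so its first cohomology vanishes. Its rank is $|R_j|$ and its degree is $e\sum_{\alpha\in R_j}\alpha(\alpha_P^\vee)$. Hence
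$$\dim H^0(\PP^1,f^*\mathcal Q_j)=\sum_{\alpha\in R_j}\bigl(1+e\,\alpha(\alpha_P^\vee)\bigr).$$

The pair $(X_i,f(z_i))$ is a $G$-translate of the pair formed by $u_i^{-1}\Lambda_{u_i}$ and the base point. The tangent space of $u_i^{-1}\Lambda_{u_i}$ at the base point is spanned by the $\g_{-\alpha}$ with $\alpha>0$ and $u_i\alpha<0$. So the image of $T_{f(z_i)}X_i$ in the fiber of $\mathcal Q_j$ has codimension $|\{\alpha\in R_j:u_i\alpha>0\}|$. The map \eqref{ev} induces a surjection from $H^0(\PP^1,f^*\mathcal Q_j)$ onto the direct sum of these $s$ cokernels. Therefore
$$\sum_{i=1}^s|\{\alpha\in R_j:u_i\alpha>0\}|\le\sum_{\alpha\in R_j}\bigl(1+e\,\alpha(\alpha_P^\vee)\bigr).$$

Add these inequalities over all $j\geq1$. Each positive root $\alpha$ is then counted $\alpha(x_P)$ times. We have the standard identities
\begin{equation}\label{killing}
\sum_{\alpha>0,\ u\alpha>0}\alpha=\rho+u^{-1}\rho,\qquad\quad \sum_{\alpha>0}(\alpha,y)\,\alpha=hy\quad(y\in\ft).
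\end{equation}
They give
$$s\,(\rho,x_P)+\sum_{i=1}^s(\rho,u_ix_P)\le2(\rho,x_P)+eh\,(x_P,\alpha_P^\vee).$$
This inequality is homogeneous in $x_P$, so we may replace $x_P$ by $\omega_P$. Since $(\omega_P,\alpha_P^\vee)=1$, the result is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm(\ref{ball})}]
Let $P$, $e$ and $u_1,\dots,u_s$ be as in (I). By \eqref{norm}, the hypothesis of the theorem and Lemma (\ref{bk}),
\begin{align*}
\sum_i(\mu_i,u_i\omega_P)&=t\sum_i(\rho,u_i\omega_P)+\sum_i(\mu_i-t\rho,u_i\omega_P)\\
&\le t\sum_i(\rho,u_i\omega_P)+(s-2)\,t\,(\rho,\omega_P)\\
&\le t\,h\,e\le e.
\end{align*}
Thus \eqref{tw} holds, and the theorem follows from (I).
\end{proof}

\begin{proof}[Proof of Theorem {\rm(\ref{main})}]
We begin with (c). The weights of $V(b\rho)$ are the points of $b\rho+Q$ in the convex hull of $W(b\rho)$. Since $\lambda-a\rho\in b\rho+Q$, it is a weight of $V(b\rho)$ exactly when
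\begin{equation}\label{cond}
\|\lambda-a\rho\|\le b.
\end{equation}

Suppose that $V(d\lambda)$ occurs in $V(da\rho)\otimes_{dk}V(db\rho)$. Then it occurs in the ordinary tensor product, so $d\lambda-da\rho$ is a weight of $V(db\rho)$. This gives \eqref{cond}.

Conversely, assume \eqref{cond}. Put $t=a/k$, so that $t\le1/h$, and put
$$\mu_1=a\rho/k,\qquad\mu_2=b\rho/k,\qquad\mu_3=\lambda^*/k.$$
These points lie in $\cA$. The involution $y\mapsto y^*$ fixes $\rho$ and preserves the norm, and $\|\rho\|=1$. Hence
$$\sum_{i=1}^3\|\mu_i-t\rho\|\le0+\frac{a-b}{k}+\frac bk=t.$$
Theorem (\ref{ball}) gives $(\mu_1,\mu_2,\mu_3)\in\cC_3$. Moreover $a\rho+b\rho+\lambda^*\in Q$. By (II) and the definition of $d$, we get $N_{dk}(da\rho,db\rho,d\lambda^*)\ne0$. This proves (c).

For (a), take $a=b=1$ in (c) and note that $2\rho\in Q$. If $\lambda-\rho$ is a weight of $V(\rho)$, then $\lambda\le2\rho$. The converse, for dominant $\lambda$, is Lemma (\ref{cm}) of the Appendix. Part (b) follows from (c) and Lemma (\ref{alcove}). The assertions about $sl_n$ follow on taking $d=1$, which is allowed by [B].
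\end{proof}

At level $h$, the Verlinde formula reduces to a sum of $2^r$ terms. Let $c=\exp(2\pi i\rho/h)\in T$, and let $\chi_\lambda$ be the character of $V(\lambda)$.

\begin{proposition}\label{verlinde}
For every simple $\g$ and every $\lambda\in D_h$,
$$N_h(\rho,\rho,\lambda)=2^{-r}\sum_{y\in T,\ y^2=c}\chi_\lambda(y).$$
\end{proposition}

\begin{proof}
For $k\ge0$, let $T_k\subset T$ be the finite group of elements $\exp(2\pi i\mu/(k+h))$ with $\mu$ an integral weight. Let $\Delta$ be the Weyl denominator. The Verlinde formula (see [Be]) reads
$$N_k(\lambda_1,\lambda_2,\lambda_3)=\frac1{|W|\,|T_k|}\sum_{y\in T_k}\chi_{\lambda_1}(y)\chi_{\lambda_2}(y)\chi_{\lambda_3}(y)\,|\Delta(y)|^2 .$$
The regular elements of $T_0$ form a single free $W$-orbit, that of $c$, and $|\Delta(c)|^2=|T_0|$. The group $T_h$ is the inverse image of $T_0$ under squaring, so $|T_h|=2^r|T_0|$.

Weyl's character formula gives $\chi_\rho(y)\Delta(y)=\Delta(y^2)$, and $\chi_\rho$ is real on $T_h$. Hence $\chi_\rho(y)^2|\Delta(y)|^2=|\Delta(y^2)|^2$. For $y\in T_h$, this equals $|T_0|$ if $y^2\in Wc$ and vanishes otherwise. Substituting in the Verlinde formula gives the result.
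\end{proof}

\begin{remark}{\em
The bound $k\ge h$ cannot be lowered in general, although $\rho\in D_{h-1}$. For $sl_4$ at level $3$, the weight $\lambda=2\omega_1+\omega_2$ lies in $D_3$ and satisfies $\lambda\le2\rho$. On $\PP^3$, the degree one invariant of two points and a plane equals $1$. The corresponding inequality \eqref{tw} says that the largest coordinates of two of the weights and the third largest coordinate of the remaining weight add up to at most the level. Here $\lambda=(2,0,-1,-1)$ and $\rho=(\frac32,\frac12,-\frac12,-\frac32)$, and the sum $2+\frac32-\frac12=3$ already meets the bound. After doubling the weights, the sum is $6$ and all three weights still lie in $D_6$. For $sl_2$ the bound is actually violated: $2\omega_1\in D_2\cap Q$ and $2\omega_1-2\rho=0$ is a weight of $V(2\rho)$, but $V(2\rho)\otimes_2V(2\rho)$ is the trivial module. So part (c) fails for $a=b=2$ and $k=a(h-1)$.}
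\end{remark}

\section{Appendix}

The first lemma is due to Chiriv\`\i\ and Maffei [CKM].

\begin{lemma}\label{cm}
If $\lambda$ is a dominant integral weight with $\lambda\le2\rho$, then $\lambda-\rho$ is a weight of $V(\rho)$.
\end{lemma}

At level $h$, the inequality $\lambda\le2\rho$ holds automatically.

\begin{lemma}\label{alcove}
We have $\|h\mu-\rho\|\le1$ for all $\mu\in\cA$. In particular, if $\lambda\in D_h\cap Q$, then $\lambda-\rho$ is a weight of $V(\rho)$.
\end{lemma}

\begin{proof}
By the second identity in \eqref{killing},
$$h\mu-\rho=\sum_{\alpha>0}\Bigl((\alpha,\mu)-\frac12\Bigr)\alpha .$$
Since $\mu\in\cA$, each coefficient lies in $[-\frac12,\frac12]$. Therefore, for all $w$ and $i$,
$$(h\mu-\rho,w\omega_i)\le\frac12\sum_{\alpha>0}|(\alpha,w\omega_i)|=\frac12\sum_{\alpha>0}(\alpha,\omega_i)=(\rho,\omega_i).$$
The first assertion now follows from \eqref{norm}. For the second, take $\mu=\lambda/h$ and note that $\lambda-\rho\in\rho+Q$.
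\end{proof}

\end{document}
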